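# Strongly isotropic reductive groups over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every connected reductive group $G$ over every field, we determine the parabolic subgroups to which all $G$-torsors reduce. This answers Ofek's question on strongly isotropic groups in full. For each prime $p$, we also solve the problem up to field extensions of degree prime to $p$.

## 1. Introduction

Let $G$ be a connected reductive group over a field $k$. It is *strongly isotropic* if every $G$-torsor, over every extension of $k$, reduces to a proper parabolic subgroup. Ofek [O1, Question 1.2] asked which groups have this property.

### Previous results

Tits [T2] showed that the split, simply connected, simple examples are $\mathrm{SL}_n$, $\mathrm{Sp}_{2n}$ and $\mathrm{Spin}_{10}$. Ofek [O1] answered the question for:

- absolutely simple groups, when $\operatorname{char}k\ne2$ (Theorem 1.3);
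- semisimple groups whose factors of type $A_{n-1}$ have $n$ squarefree, when $\operatorname{char}k\neq2$ (Theorem 1.4);
- split semisimple groups with all factors of type $A$ (Theorem 7.2).

He also reduced groups with split radical to the semisimple case. These are the best results I know of, and the absence of a general criterion is noted again in [O2, §1.2]. In related work, Merkurjev [M] computed the maximal indexes of Tits algebras for inner forms of split groups. The Tits indexes and $p$-indexes that occur for *some* group are studied in [PS] and [DG].

### Notation

Let $\Gamma_l$ denote the absolute Galois group of a field $l$, and put $\Gamma=\Gamma_k$. Let $X$, $\Delta$, $W$ be the character lattice, simple roots and Weyl group of $G_{k_s}$, with the $*$-action of $\Gamma$. Let $\Lambda_r\subset\Lambda\subset X\otimes\mathbb Q$ be the root and weight lattices. For $\chi\in X$, let $\bar\chi\in\Lambda$ be the weight having the same pairings with the coroots.

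For $l/k$ finite separable, let $\beta_l:(\Lambda/\Lambda_r)^{\Gamma_l}\to\operatorname{Br}(l)$ be the homomorphism given by the Tits algebras of $G$ (see §3). We write $\beta_l(\chi)=\beta_l(\bar\chi)$. The $p$-part of an integer $m$ is written $m_p$.

A parabolic subgroup has *cotype* $\Theta$ if its Levi subgroup has simple roots $\Delta\setminus\Theta$. For $\Gamma$-stable $\Theta$, let $Y_\Theta$ be the variety of these subgroups. A torsor $\xi$ reduces to a parabolic $P$ if and only if the twist ${}_\xi(G/P)$ has a rational point.

Let $U(G)$ be the largest $\Gamma$-stable $\Theta$ such that ${}_\xi Y_\Theta(K)\neq\emptyset$ for all $K/k$ and all $\xi\in H^1(K,G)$. Then all torsors reduce to a parabolic $k$-subgroup $P$ if and only if its cotype lies in $U(G)$. By Lemma 2.1 below, **$G$ is strongly isotropic if and only if $U(G)\neq\emptyset$.**

Let $\Delta_0$ be a connected component of $\Delta$, and let $k_0$ be the fixed field of its stabilizer in $\Gamma$. Inner and outer types refer to the action of $\Gamma_{k_0}$ on $\Delta_0$. We use Bourbaki's numbering and the ranges $B_n$ ($n\ge3$), $C_n$ ($n\ge2$), $D_n$ ($n\ge4$).

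Let $\omega$ be the fundamental weight $\omega_1$ of $\Delta_0$ in types ${}^1A_{n-1}$ and $C_n$, and $\omega_5$ in type ${}^1D_5$. The group $W\rtimes\Gamma_{k_0}$ acts on the coset $\omega+X$. For $\lambda\in\omega+X$, let $k_\lambda$ be the fixed field of its stabilizer in $\Gamma_{k_0}$. Put

$$
d=\gcd_{\lambda\in\omega+X\ \mathrm{dominant}}\ [k_\lambda:k_0]\cdot|W\lambda|\cdot\operatorname{ind}\beta_{k_\lambda}(\lambda-\omega).\tag{1}
$$

Section 7 reduces this to a finite computation. In type ${}^1A_{n-1}$, the term $\lambda=\omega$ shows that $d\mid n$. We also use the condition

$$
\beta_{k_0}(\omega)=0,\quad\text{and}\quad\omega=\bar\chi\ \text{ for some }\chi\in X^{\Gamma_{k_0}}.\tag{N}
$$

### New results

**Theorem A.** *Let $G$ be a connected reductive group over any field. For each component $\Delta_0$,*

$$
U(G)\cap\Delta_0=\begin{cases}
\{\alpha_j: d\mid j\}&\text{in type }{}^1A_{n-1},\\
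\Delta_0&\text{in type }C_n,\text{ if (N) holds},\\
\{\alpha_1\}&\text{in type }{}^1D_5,\text{ if (N) holds},\\
\emptyset&\text{in all other cases.}
\end{cases}
$$

*Thus $G$ is strongly isotropic if and only if it has a component of type ${}^1A_{n-1}$ with $d<n$, or a component of type $C_n$ or ${}^1D_5$ satisfying (N).*

This removes every hypothesis in [O1] on the characteristic, root system, splitting and radical. It also identifies the smallest parabolic to which all torsors reduce.

For a prime $p$, define $U_p(G)$ like $U(G)$, but require only a closed point of degree prime to $p$.

**Theorem B.** *The set $U_p(G)\cap\Delta_0$ is as follows.*

1. *In type ${}^1A_{n-1}$ it is $\{\alpha_j:d_p\mid j\}$. The same holds in type ${}^2A_{n-1}$ for odd $p$, with $d$ computed over the quadratic extension of $k_0$ that makes $\Delta_0$ inner.*
2. *For $p=2$ it is $\{\alpha_1,\alpha_6\}$ in type ${}^1E_6$. It is $U(G)\cap\Delta_0$ in all types other than ${}^1A$ and ${}^1E_6$.*
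3. *Let $p$ be odd and $\Delta_0$ not of type $A$. For $p=3$ the set is $\{\alpha_7\}$ in type $E_7$, and is empty in types ${}^{3,6}D_4,F_4,E_6,E_8$. For $p=5$ it is empty in type $E_8$. Otherwise it is $\Delta_0$.*

*Consequently $U(G)=\bigcap_pU_p(G)$. So if all twists of $G/P$ by $G$-torsors have a zero-cycle of degree one, then they all have a rational point.*

The proof has two parts. We first compute the indexes of the Tits algebras of the generic twist of $G$. We then use the fact that twisting this group further, by a torsor under its simply connected cover, cannot make it less isotropic.

Several anisotropic examples in §§4–5 have counterparts in [T2, O1, PS, DG]. We give proofs because we need them in all characteristics, with prescribed Tits algebras, and over all extensions of degree prime to $p$.

## 2. Generic torsors

Let $p$ be a prime or $0$. A *$p$-point* is a closed point of degree prime to $p$, and a $0$-point is a rational point. Put $U_0=U$ and $m_0=m$.

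For prime $p$, a variety has a $p$-point exactly when it has a rational point over a $p$-special closure of the base field [EKM, §101.B]. Hence, for a reductive $K$-group $R$, there is a largest $\Gamma_K$-stable set $I_p(R)$ of simple roots whose flag variety has a $p$-point. The set $I_0(R)$ consists of the circled vertices of the Tits index, and $I_0(R)\subset I_p(R)$.

Embed $G$ in $\mathrm{GL}_N$. Put $B=\mathrm{GL}_N/G$ and $F=k(B)$. The generic fibre $E$ of $\mathrm{GL}_N\to B$ is the *generic torsor*. Since $F\subset k(\mathrm{GL}_N)$, the extension $F/k$ is regular, so $\Gamma_F\to\Gamma$ is surjective.

**Lemma 2.1.** $U_p(G)=I_p({}_EG)$.

*Proof.* One inclusion is clear. For the other, suppose that ${}_EY_\Theta$ has a $p$-point. This variety is the generic fibre of the proper family $(\mathrm{GL}_N\times Y_\Theta)/G\to B$.

Since $B$ is smooth, a regular system of parameters at any $b\in B$ joins the generic point to $b$ by a chain of discrete valuation rings. Rational points specialize along this chain, and zero-cycles specialize preserving their degree. So every fibre has a $p$-point.

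By Hilbert 90, every $G$-torsor over $K$ is the fibre of $\mathrm{GL}_N\to B$ at a $K$-point. Thus every ${}_\xi Y_\Theta$ has a $p$-point. ∎

A *strongly inner twist* of a semisimple $K$-group is its twist by a torsor under the simply connected cover, over any extension of $K$. This relation is transitive. Central isogenies do not affect isotropy, and we pass freely between isogenous groups.

The field $F_0=F\otimes_kk_0$ carries the generic torsor $E_{F_0}$ of $G_{k_0}$. Let $H$ be the simple factor of $G^{\rm ad}_{k_0}$ with diagram $\Delta_0$. Put $H^{\rm gen}={}_EH$, a group over $F_0$.

**Lemma 2.2.** *We have $U_p(G)\cap\Delta_0=I_p(H^{\rm gen})$. This set is contained in $I_p(H')$ for every strongly inner twist $H'$ of $H^{\rm gen}$.*

*Proof.* Let $\Theta\subset\Delta_0$ be $\Gamma_{k_0}$-stable, and let $Y$ be the corresponding flag variety of $H^{\rm gen}$. The flag variety of ${}_EG$ of cotype $\Gamma\Theta$ is the Weil restriction $R_{F_0/F}Y$.

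This has a $p$-point if and only if $Y$ has one. For $p=0$ this is clear. For prime $p$, let $F^{(p)}$ be a $p$-special closure of $F$. All factors of $F^{(p)}\otimes_FF_0$ are $p$-special, which gives "if". When $L/F$ has degree prime to $p$, some factor of $L\otimes_FF_0$ has degree prime to $p$ over $F_0$, which gives "only if". Lemma 2.1 now yields the first assertion.

Twist the maps $H^{\rm sc}\to G_{k_0}\to H$ by a cocycle $z$ representing $E_{F_0}$. If $\eta$ is a cocycle in ${}_zH^{\rm sc}$, then $\eta z$ defines a cocycle in $G$, and ${}_\eta({}_zH)={}_{\eta z}H$. So $H'$ is a twist of $H$ by a $G$-torsor. Apply Lemma 2.1 to $G_{k_0}$. ∎

## 3. The index of a generic Tits algebra

We use the following results of Tits [T1, 3.3, 3.5, 7.2]. Let $\lambda$ be a dominant character of a reductive $k$-group $R$, with field of definition $k_\lambda$. There is a central simple $k_\lambda$-algebra $B_\lambda$, of class $\beta_{k_\lambda}(\lambda)$, and a homomorphism $R_{k_\lambda}\to\mathrm{GL}_1(B_\lambda)$ that becomes the simple representation $L(\lambda)$ over $k_s$. Every simple $R$-module is a simple $B_\lambda$-module, viewed over $k$, for some $\lambda$. The maps $\beta_l$ are homomorphisms compatible with field extension.

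Let $\omega\in\Lambda$ be any $\Gamma$-fixed dominant weight. Let $A$ be the algebra $B_\omega$ of $G^{\rm sc}$, the simply connected cover of the derived group. Then $G$ acts on $A$ through a map $\pi:G\to\mathrm{PGL}_1(A)$, and ${}_EA$ is the corresponding Tits algebra of ${}_EG$. Define $d$ and (N) as in §1, with $k_0=k$.

**Proposition 3.1.** *We have $\operatorname{ind}({}_EA)=d$ and $\operatorname{ind}A\mid d$. Moreover, $d=1$ if and only if (N) holds.*

*Proof.* Let $n=\deg A$. An *$(A,G)$-module* is a finite-dimensional $G$-module with a right $A$-module structure such that $g(ma)=g(m)g(a)$.

**Step 1: $n\operatorname{ind}({}_EA)$ is the gcd of the dimensions of the $(A,G)$-modules.** This is a twisted form of the theorem in [M] and [KM, §4]. We replace the equivariant $K$-theory used there by a Koszul complex.

An $(A,G)$-module twists to an ${}_EA$-module of the same dimension. That dimension is therefore divisible by $n\operatorname{ind}({}_EA)$.

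Conversely, let $V\supset\mathrm{GL}_N$ be the space of matrices, with its linear $G$-action, and put $S=k[V]$. The algebra ${}_EA$ consists of the equivariant rational maps $V\dashrightarrow A$, and ${}_EA\otimes_Fk(V)=A\otimes_k k(V)$. Choose a minimal right ideal $J\subset{}_EA$ and put

$$\mathcal J=(J\cdot k(V))\cap(A\otimes S).$$

This is a $G$-stable right ideal of $A\otimes S$, of $S$-rank $r=\dim_FJ=n\operatorname{ind}({}_EA)$.

The top-degree forms of its elements span a graded $G$-stable right ideal $\mathcal J'$. It also has rank $r$. Indeed, $\dim\mathcal J_{\le m}=\dim\mathcal J'_{\le m}$, and the rank of either module is the limit of this number divided by $\dim S_{\le m}$. A finite graded free resolution gives

$$r=\sum_i(-1)^i\dim_k\operatorname{Tor}_i^S(\mathcal J',k).$$

These Tor groups are the homology of the Koszul complex $\mathcal J'\otimes\bigwedge^\bullet V^*$, so they are $(A,G)$-modules. This proves Step 1. Since each $(A,G)$-module is an $A$-module, we also get $\operatorname{ind}A\mid\operatorname{ind}({}_EA)$.

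**Step 2: the simple modules.** Let

$$\widehat G=\{(g,a)\in G\times\mathrm{GL}_1(A):\pi(g)=\operatorname{Int}(a)\}.$$

This is a reductive central extension of $G$ by $\mathbb G_m$. The rule $(g,a)*m=g(m)a$ identifies $(A,G)$-modules with $\widehat G$-modules of $\mathbb G_m$-weight one that carry a commuting right action of $A$.

Let $\widehat\omega$ be the highest weight of $\widehat G\to\mathrm{GL}_1(A)$. The characters of weight one form the coset $\widehat\omega+X$. We identify it with $\omega+X$. This respects the $\Gamma$-action and the pairings with coroots.

A simple $(A,G)$-module is semisimple and isotypic over $\widehat G$, since each isotypic part of its $\widehat G$-socle is $A$-stable. By Tits's theorem it is a $B_\lambda$-module for some dominant $\lambda\in\omega+X$.

The conjugates of $L(\lambda)$ are pairwise non-isomorphic and absolutely simple, so the image of $\widehat G(k_s)$ spans $B_\lambda\otimes_kk_s$. Hence $A$ commutes with $B_\lambda$, and the simple $(A,G)$-modules are exactly the simple $B_\lambda\otimes_kA^{\rm op}$-modules. Their dimensions are

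$$n\,c(\lambda)\dim L(\lambda),\qquad\text{where }c(\lambda)=[k_\lambda:k]\operatorname{ind}\beta_{k_\lambda}(\lambda-\omega).$$

Thus $\operatorname{ind}({}_EA)=\gcd_\lambda c(\lambda)\dim L(\lambda)$.

**Step 3: replacing dimensions by orbit lengths.** Write

$$\dim L(\lambda)=|W\lambda|+\sum_{\mu<\lambda,\ \mu\text{ dominant}}m_{\lambda\mu}|W\mu|.$$

The multiplicities $m_{\lambda\mu}$ are constant on $\Gamma_{k_\lambda}$-orbits. The orbit of $\mu$ has $[l:k_\lambda]$ elements, where $l=k_\lambda k_\mu$.

Since $\lambda-\mu\in\Lambda_r$, we have $\beta_l(\mu-\omega)=\beta_l(\lambda-\omega)$. Therefore

$$c(\mu)\ \Big|\ [l:k]\operatorname{ind}\beta_l(\lambda-\omega)\ \Big|\ [l:k_\lambda]\,c(\lambda).$$

It follows that $c(\lambda)\dim L(\lambda)-c(\lambda)|W\lambda|$ is an integer combination of the numbers $c(\mu)|W\mu|$ with $\mu<\lambda$. By induction on the dominance order, the families $c(\lambda)\dim L(\lambda)$ and $c(\lambda)|W\lambda|$ generate the same ideal of $\mathbb Z$. So $\operatorname{ind}({}_EA)=d$.

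**Step 4: the case $d=1$.** If (N) holds, then $\lambda=\omega-\chi$ contributes $1$ to (1).

Conversely, let $d=1$. Then $A$ is split, by Step 1. The $W\rtimes\Gamma$-orbit of a dominant $\lambda$ has length $[k_\lambda:k]\,|W\lambda|$. So there are orbits $O_i\subset\omega+X$ and integers $a_i$ with $\sum a_i|O_i|=1$. The element $\lambda_0=\sum_ia_i\sum_{\lambda\in O_i}\lambda$ lies in $\omega+X$ and is fixed by $W\rtimes\Gamma$. Take $\chi=\omega-\lambda_0$. ∎

**Corollary 3.2.** *In type ${}^1A_{n-1}$ we have $U_p(G)\cap\Delta_0=\{\alpha_j:d_p\mid j\}$, for $p$ prime or $0$.*

*Proof.* Apply Proposition 3.1 over $k_0$. It gives $H^{\rm gen}=\mathrm{PGL}_1({}_EA)$, with ${}_EA$ of degree $n$ and index $d$. The variety of ideals of reduced dimension $j$ has a $p$-point exactly when $d_p\mid j$. Now use Lemma 2.2. ∎

**Lemma 3.3.** *Let $G=G^{\rm sc}/C$ be semisimple, with all components of type ${}^1A_{n-1}$ for one $n$. If the $p$-torsion subgroup scheme $C[p]$ projects nontrivially to the factor with diagram $\Delta_0$, then $d_p=n_p$.*

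*Proof.* Every $\lambda\in\omega+X$ is nontrivial on $C[p]$. So for some component, with Weyl group $W_i$, the class of the corresponding part $\lambda_i$ in $\mathbb Z/n$ is prime to $p$. The elements of $W_i\lambda_i$ all have this class, and their sum is zero. Hence $n_p$ divides $|W_i\lambda_i|$, which divides $|W\lambda|$. ∎

## 4. Classical groups

Call a reductive group *$p$-anisotropic* if it contains no $\mathbb G_m$ over any finite extension of degree prime to $p$.

We use four facts, all valid in every characteristic. In characteristic $2$, "discriminant" means Arf invariant.

**(F1)** Two simple adjoint $K$-groups of the same inner type, with the same Tits homomorphism, are strongly inner twists of each other. Indeed, they differ by a torsor under the adjoint group. The obstruction to lifting it lies in $H^2_{\rm fppf}(K,Z)$, where $Z$ is the centre of the simply connected cover. Since $Z$ is diagonalizable, this group embeds in $\operatorname{Hom}(Z^*,\operatorname{Br}K)$. There the obstruction is the difference of the Tits homomorphisms [KMRT, §31].

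**(F2)** Let $q_i$ be anisotropic quadratic forms over $K$. Let $m_i$ be monomials in new variables $t_1,t_2,\dots$, with exponent vectors distinct modulo $2$. Comparing leading monomials shows that $\perp_i m_iq_i$ is anisotropic. By Springer's theorem [EKM, 18.5], it stays so over extensions of odd degree. Any reductive subgroup of its orthogonal group is then $2$-anisotropic, because a vector of nonzero $\mathbb G_m$-weight is isotropic.

**(F3)** If $D$ is a central division $K$-algebra, there is a quaternion algebra $Q'$ over a purely transcendental extension such that $D\otimes Q'$ is division. To see this, let $\sigma$ exchange $x$ and $y$, and let $Q'$ be the cyclic algebra $(K(x,y,t)/K(x,y)^\sigma(t),\sigma,t)$. Then $D\otimes Q'$ is a central localization of the domain $D_{K(x,y)}[u;\sigma]$, with $u^2=t$.

**(F4)** The norm form $n_Q$ of a quaternion algebra has dimension $4$, trivial discriminant and Clifford invariant $[Q]$. The Albert form $a(Q,Q')$ has dimension $6$, trivial discriminant and Clifford invariant $[Q]+[Q']$. They are anisotropic when $Q$, respectively $Q\otimes Q'$, is division. On even-dimensional forms of trivial discriminant, the Clifford invariant is additive, is unchanged by scaling, and is the class of both half-spin Tits algebras. See [KMRT, §§16, 27] and [EKM, §14].

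**Proposition 4.1.** *An absolutely simple $K$-group $H$ has a $2$-anisotropic strongly inner twist in each of these cases:*

1. *type $B_n$, or type $D_n$ with $n\neq5$;*
2. *type ${}^2A_{n-1}$ ($n\ge3$) or ${}^2D_5$;*
3. *type $C_n$ or ${}^1D_5$, with $\beta_K(\omega)\ne0$.*

*Proof.* (1) Extend scalars to split $H$. By (F3), we may assume there are quaternion algebras with $Q_1\otimes Q_2\otimes Q_3$ division. Put $n_i=n_{Q_i}$ and $a_{ij}=a(Q_i,Q_j)$. Consider the lists

$$(n_1,n_1),\qquad(a_{12},a_{12}),\qquad(n_1,n_2,a_{12}),\qquad(a_{12},a_{13},a_{23}).$$

Their total dimensions are $8,12,14,18$, and in each list the Clifford invariants sum to zero. Appending copies of the first list gives every even dimension $\ge8$ except $10$.

Scale the entries by independent variables and take their orthogonal sum $q$. By (F1), (F2) and (F4), this settles type $D_n$.

For $v\ne0$, the restriction $q'$ of $q$ to $v^\perp$ is nondegenerate of odd dimension. The map from $C_0(q')$ to either simple factor of $C_0(q)$ is an isomorphism, by simplicity and a dimension count. So the Tits algebra $C_0(q')$ is split, which settles $B_n$ for $n\neq4$.

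For $B_4$, use $\langle1\rangle\perp\varphi$ with $\varphi=t_1n_1\perp t_2n_1$. Its even Clifford algebra is $C(-\varphi)$, which is split.

(2) Passing to the function field of the Borel variety makes $H$ quasi-split and keeps it outer. Let $l/K$ be the associated separable quadratic extension, with norm form $N_l$.

In type ${}^2A_{n-1}$ we have $H^{\rm sc}=\mathrm{SU}(h_0)$. Every $l/K$-hermitian form of dimension $n$ and determinant $c=\det h_0$ is a twist of $h_0$ by an $\mathrm{SU}(h_0)$-torsor [KMRT, §29]. Take

$$h=\langle t_1,\dots,t_{n-1},\,c\,t_1\cdots t_{n-1}\rangle.$$

Since $n\ge3$, the exponent vectors are distinct modulo $2$. So (F2) applies to the quadratic form $h(x,x)$.

In type ${}^2D_5$ we have $H^{\rm sc}=\mathrm{Spin}(N_l\perp4\mathbb H)$, where $\mathbb H$ is the hyperbolic plane. Use (F3) to obtain a quaternion division algebra $Q$ while keeping $N_l$ anisotropic. The form $\varphi=t_1n_Q\perp t_2n_Q$ has trivial discriminant and Clifford invariant, so it is a twist of $4\mathbb H$ by a $\mathrm{Spin}_8$-torsor. The induced $H^{\rm sc}$-torsor gives $N_l\perp\varphi$, and (F2) applies.

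(3) The class $\beta_K(\omega)$ is $2$-primary. It is split by an extension of odd degree followed by a tower of quadratic extensions. Pass to the last field in this tower where it is nonzero. There it equals $[Q]$ for a quaternion division algebra $Q$.

In type $C_n$, take the hermitian form $\langle t_1,\dots,t_n\rangle$ over $Q$ with its canonical involution. Its adjoint involution is symplectic, also in characteristic $2$ [KMRT, 2.23]. Its isometry group has Tits class $[Q]$ and preserves $\perp_i t_in_Q$.

In type ${}^1D_5$, choose $Q'$ with $Q\otimes Q'$ division and take $t_1n_{Q'}\perp t_2a(Q,Q')$. This form has dimension $10$, trivial discriminant and Clifford invariant $[Q]$.

In both types $\omega$ generates $\Lambda/\Lambda_r$, so (F1) and (F2) finish the proof. ∎

The next lemma is Pfister's theorem. We include a characteristic-free proof using the classical geometry of half-spinors.

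**Lemma 4.2.** *A nonsingular $10$-dimensional quadratic space $(V,q)$ with trivial discriminant and split Clifford algebra is isotropic.*

*Proof.* The simple Clifford module is $S^+\oplus S^-$, with $\dim S^\pm=16$. Fix $0\neq s\in S^+$. Since $v^2s=q(v)s$, it suffices to show that the linear map $V\to S^-$, $v\mapsto vs$, is not injective. We may check this over an algebraic closure.

There $V$ has a hyperbolic basis $e_1,\dots,e_5,f_1,\dots,f_5$. It acts on $\bigwedge\langle e_1,\dots,e_5\rangle$ by wedge products and contractions, and we may take $S^+$ to be the even part.

Let $Z=\{([v],[s]):vs=0\}\subset\mathbb P(V)\times\mathbb P(S^+)$. The kernel of $f_5$ on $S^+$ has dimension $8$. By homogeneity, $Z$ is a $\mathbb P^7$-bundle over the $8$-dimensional quadric. So $Z$ is irreducible and projective of dimension $15$.

The fibre of $Z\to\mathbb P(S^+)=\mathbb P^{15}$ over $[1+e_1e_2e_3e_4]$ is the single point $[f_5]$. The image therefore has dimension $15$, and the map is surjective. ∎

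## 5. Exceptional groups

The next lemma is a variant of Tits's construction [T2] and of the fixed-point and loop-torsor methods of [RY, GP]. We allow $p=\operatorname{char}K$, so $\mu$ need not be smooth.

**Lemma 5.1.** *Let $H$ be a semisimple $K$-group. Let $\mu=\mu_m\to H$ be a homomorphism, with $m$ a power of $p$. Suppose that $M=Z_H(\mu)^\circ$ has the same rank as $H$ and is $p$-anisotropic. Then the twist of $H$ by the $\mu$-torsor $s^m=t$ over $K((t))$ is $p$-anisotropic.*

*Proof.* Let $Y$ be the smooth projective $K$-scheme of proper parabolic subgroups of $H$. Suppose the twist is isotropic over an extension $L/K((t))$ of degree prime to $p$. Then there is a $\mu$-equivariant morphism $\operatorname{Spec}L'\to Y$, where $L'=L[s]/(s^m-t)$.

Let $\kappa$ be the residue field of $L$. Both $[\kappa:K]$ and the ramification index of $L/K((t))$ are prime to $p$. So $L'/L$ is a totally ramified field extension of degree $m$.

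Nonzero elements of different summands of $L'=\bigoplus_{i=0}^{m-1}Ls^i$ have different valuations. Thus the valuation ring $\mathcal O'$ and its maximal ideal are $\mathbb Z/m$-graded, and the residue field $\kappa$ lies in degree zero. This means that $\mu$ acts on $\operatorname{Spec}\mathcal O'$ and fixes the closed point.

By properness, our morphism extends to $\operatorname{Spec}\mathcal O'$. The extension is equivariant, because $Y$ is separated and $\mu\times\operatorname{Spec}L'$ is schematically dense in $\mu\times\operatorname{Spec}\mathcal O'$. We obtain a point of $Y^\mu(\kappa)$. Let $P\subset H_\kappa$ be the corresponding parabolic.

Since $\mu$ is linearly reductive, $M$ is reductive, $Y^\mu$ is smooth, and their tangent spaces are the $\mu$-invariants [CGP, A.8.10, A.8.12]. At each geometric point $y$ of $Y^\mu$, the surjection $\operatorname{Lie}H\to T_yY$ stays surjective on invariants. So the orbit maps $M\to Y^\mu$ are smooth. All orbits are therefore open, and hence closed.

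It follows that $M_\kappa\cap P$ is a parabolic subgroup of $M_\kappa$. As $M_\kappa$ is anisotropic, $M_\kappa\subset P$.

Take a maximal $\kappa$-torus $T\subset M_\kappa$. It is maximal in $H_\kappa$. Sum the coroots attached to the roots of $T$ in the unipotent radical of $P$. The result is a nonzero Galois-invariant cocharacter of $T$, which contradicts the anisotropy of $M_\kappa$. ∎

**Proposition 5.2.** *An absolutely simple group $H$ has a $p$-anisotropic strongly inner twist in each of these cases:*

- *$p=2$ and type $G_2,F_4,{}^2E_6,E_7,E_8$;*
- *$p=3$ and type ${}^{3,6}D_4,F_4,E_6,E_8$;*
- *$p=5$ and type $E_8$.*

*Proof.* Take $H$ simply connected. In the cases $({}^2E_6,2)$ and $({}^{3,6}D_4,3)$, extend scalars so that $H$ is quasi-split of type ${}^2E_6$ or ${}^3D_4$. In the other cases, extend scalars to split $H$. Let $T$ be a maximal torus of a Borel subgroup.

We will choose $\mu\to T$ so that $M=Z_H(\mu)^\circ$ has $U_p(M)=\emptyset$ and anisotropic central torus. This suffices, for the following reason. The $*$-action of $M$ factors through a $p$-group, so its image is unchanged by extensions of degree prime to $p$. By Lemma 2.1, the generic twist of $M$ is then $p$-anisotropic. Twist $H$ by the generic $M$-torsor, which leaves $\mu$ unchanged, and apply Lemma 5.1.

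Outside type $D_4$, use the following simple root $\alpha$. In each case it has coefficient $p$ in the highest root.

| $H$ | $p$ | $\alpha$ | type of $M$ |
|---|---|---|---|
| $G_2$ | 2 | $\alpha_2$ | $2A_1$ |
| $E_7$ | 2 | $\alpha_2$ | $A_7$ |
| $F_4$ | 3 | $\alpha_2$ | $2A_2$ |
| $E_6$ | 3 | $\alpha_4$ | $3A_2$ |
| $E_8$ | 3 | $\alpha_2$ | $A_8$ |
| $E_8$ | 5 | $\alpha_5$ | $2A_4$ |
| $F_4$ | 2 | $\alpha_4$ | $B_4$ |
| $E_8$ | 2 | $\alpha_1$ | $D_8$ |
| ${}^2E_6$ | 2 | $\alpha_2$ | $A_1+{}^2A_5$ |

Except in type $E_7$, the fundamental coweight $\omega_\alpha^\vee$ is a cocharacter of $T$, and we restrict it to $\mu_p$. In type $E_7$, restrict $2\omega_\alpha^\vee$ to $\mu_4$. The roots of $M$ are those whose $\alpha$-coefficient is divisible by $p$. So $M$ is semisimple, and its diagram is the extended Dynkin diagram with $\alpha$ removed.

*The first six rows.* Let $\sum a_i\alpha_i^\vee=0$, with $a_0=1$, be the relation among the coroots of the extended diagram. The coefficient of $\alpha^\vee$ is $p$. So the kernel of $M^{\rm sc}\to M$ is $\mu_p$, embedded by $z\mapsto\prod_{\alpha_i\ne\alpha}\alpha_i^\vee(z^{a_i})$. Every component of $M$ has a vertex with $p\nmid a_i$, so this kernel projects nontrivially to every factor. Lemma 3.3 and Corollary 3.2 give $U_p(M)=\emptyset$.

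*The last three rows.* Lemma 2.2 and Proposition 4.1 handle the components $B_4$, $D_8$ and ${}^2A_5$. For the component $A_1$, the weight $\omega$ is half the highest root of $E_6$, which is not a character of $T$. So (N) fails and $d=2$. Corollary 3.2 applies.

*Type ${}^3D_4$.* Restrict the Galois-invariant cocharacter $\omega_1^\vee+\omega_3^\vee+\omega_4^\vee$ to $\mu_3$. Then $M$ has type ${}^1A_2$, with simple roots $\alpha_2$ and $\gamma=\alpha_1+\alpha_2+\alpha_3+\alpha_4$. These two roots span the Galois invariants of $X\otimes\mathbb Q$, so the central torus of $M$ is anisotropic.

The invariant characters of $T$ are $a\omega_2+b(\omega_1+\omega_3+\omega_4)$ with $a,b\in\mathbb Z$. Their pairings with $(\alpha_2^\vee,\gamma^\vee)$ are $(a,a+3b)$, which is never $(1,0)$. So (N) fails for $M$. Hence $d=3$ and $U_3(M)=\emptyset$. ∎

## 6. Proofs of Theorems A and B

By Lemma 2.2, we must compute $I_p(H^{\rm gen})$. Type ${}^1A$ is Corollary 3.2. In type ${}^2A$ with $p$ odd, a quadratic extension does not affect the existence of $p$-points. So the same corollary applies, since $\{\alpha_j:d_p\mid j\}$ is stable under the diagram symmetry.

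In types $C_n$ and ${}^1D_5$, Proposition 3.1 shows that the Tits algebra of $H^{\rm gen}$ at $\omega$ is split exactly when (N) holds.

**The empty cases.** Whenever Proposition 4.1 or 5.2 applies to $H^{\rm gen}$ at a prime $p$, Lemma 2.2 gives $I_0(H^{\rm gen})=I_p(H^{\rm gen})=\emptyset$. This proves the last line of Theorem A and all the remaining empty cases of Theorem B.

**Type $C_n$ with (N).** Here $H^{\rm gen}$ is the adjoint group of an alternating form, so it is split.

**Three intermediate cases.** Consider the following triples of a type, a prime $p$ and a set $\Theta$:

$$({}^1D_5\text{ with (N)},\,2,\,\{\alpha_1\}),\qquad({}^1E_6,\,2,\,\{\alpha_1,\alpha_6\}),\qquad(E_7,\,3,\,\{\alpha_7\}).$$

In the split simply connected group, a Levi subgroup of cotype $\Theta$ has derived group of type $D_4$, $D_4$ or $E_6$, respectively. By Propositions 4.1 and 5.2, this derived group has a torsor with $p$-anisotropic twist. After twisting the ambient group by that torsor, the parabolic of cotype $\Theta$ is minimal over all extensions of degree prime to $p$. Lemma 2.2 gives $I_p(H^{\rm gen})\subset\Theta$.

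We prove the reverse inclusion. In the first case all Tits algebras are split. So $H^{\rm gen}$ is isogenous to $\mathrm{Spin}(q)$ with $q$ as in Lemma 4.2, and $\alpha_1\in I_0(H^{\rm gen})$.

In the other two cases, let $\alpha\in\Theta$. The fixed scheme of a maximal torus on the flag variety of cotype $\{\alpha\}$ is finite étale. Its degree is $27$ in type $E_6$ and $56$ in type $E_7$, so it contains a $p$-point.

**The remaining primes.** In all remaining cases, $H^{\rm gen}$ splits over an extension of degree prime to $p$. This is the standard list in [S, §2.2] and [DG, §1.2]: odd $p$ for $B_n,C_n,G_2$ and $D_n$ with $n>4$; $p\ge5$ for $D_4,F_4,E_6,E_7$; and $p\ge7$ for $E_8$.

It also holds for non-trialitarian $D_4$ at $p=3$. Over a $3$-special field the underlying algebra is split, and then so is the quadratic form.

Comparing the two theorems gives $U(G)=\bigcap_pU_p(G)$. ∎

## 7. Explicit consequences

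### A finite form of (1)

The integer $d$ is also the gcd of the numbers

$$[l:k_0]\cdot[W:W_J]\cdot\operatorname{ind}\beta_l(\lambda-\omega).\tag{2}$$

Here $l$ runs over the subextensions of the splitting field of the $\Gamma_{k_0}$-module $X$. The set $J\subset\Delta$ is $\Gamma_l$-stable, and $\lambda\in\omega+X$ is fixed by $\Gamma_l$ and by the reflection subgroup $W_J$.

Indeed, each term of (1) has this form. Conversely, add to $\lambda$ a large multiple of the sum of the positive roots outside the span of $J$. The result is dominant with stabilizer $W_J$, and its term in (1) divides (2).

There are finitely many pairs $(l,J)$, and (2) depends on $\lambda$ only through its class in the finite group $\Lambda/\Lambda_r$. Integer linear algebra determines which classes occur.

### Quasi-split and split groups

If $G$ is quasi-split, all $\beta_l$ vanish. Then *$d$ is the gcd of the lengths of the $W\rtimes\Gamma_{k_0}$-orbits on $\omega+X$.*

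If $G$ is split, orbit lengths factor over the components, so

$$d=\gcd_{c}\prod_i\nu_i(c_i).$$

Here $c=(c_i)$ runs over the image of $\omega+X$ in $\Lambda/\Lambda_r$, and $\nu_i(c_i)$ is the gcd of the orbit lengths in the class $c_i$. By Step 3 of Proposition 3.1, these are the numbers computed in [M]. We have $\nu_i(0)=1$, and for a nonzero class $c$ the values are:

| type | $A_{n-1}$ | $B_n$ | $C_n$, vector $D_n$ | half-spin $D_n$ | $E_6$ | $E_7$ |
|---|---|---|---|---|---|---|
| $\nu(c)$ | $n/\gcd(n,c)$ | $2^n$ | $(2n)_2$ | $2^{n-1}$ | $27$ | $8$ |

### Semisimple groups

The next corollary extends Theorems 1.3 and 1.4 of [O1] to all fields, and includes groups that are not absolutely simple.

**Corollary 7.1.**

1. *An almost $k$-simple group is strongly isotropic if and only if, for some finite separable $l/k$, it is one of:*
   - *$R_{l/k}\mathrm{Sp}_{2n}$;*
   - *$R_{l/k}\mathrm{Spin}(q)$, with $q$ as in Lemma 4.2;*
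   - *$R_{l/k}(\mathrm{SL}_m(D))/C$, with $D$ a central division $l$-algebra and $C$ a central subgroup scheme, where some prime factor of $m$ does not divide the order of $C$.*
2. *Let $G=(\prod G_i)/C$, with the $G_i$ simply connected and almost $k$-simple, and $C$ central. Suppose $n$ is squarefree for each component of type ${}^1A_{n-1}$. Then $G$ is strongly isotropic if and only if some $G_i/\mathrm{pr}_i(C)$ is.*

*Proof.* For a semisimple group $G^{\rm sc}/C$, condition (N) says that $\beta_{k_0}(\omega)=0$ and that $\omega$ is trivial on $C$. The weight $\omega$ is faithful on the centre of its factor. So in types $C_n$ and ${}^1D_5$, condition (N) says that the corresponding almost $k$-simple factor is a direct factor of one of the first two kinds. It remains to treat type $A$, where $n=m\deg D$.

(1) If $p$ divides $|C|$, then $C[p]$ projects nontrivially to every geometric factor, by Galois conjugation. Lemma 3.3 gives $d_p=n_p$.

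The class $[{}_EA]-[A]$ comes from $H^2_{\rm fppf}(F_0,C)$, so it is killed by $|C|$. Also, $A$ keeps its index over $F_0\subset k_0(\mathrm{GL}_N)$. Hence $d_p=(\deg D)_p$ when $p\nmid|C|$. So $d<n$ exactly under the stated condition.

(2) For "if", pull back a parabolic from the quotient. Conversely, suppose $d<n$ for a component of $G_i$. Since $n$ is squarefree, some prime $p$ divides $n$ but not $d$.

By (1), some orbit in $\omega+X$ has length $e$ prime to $p$. Its sum is $W$-invariant, hence zero, so $e\omega\in X$. Thus $\mathrm{pr}_i(C)$ has order prime to $p$. Since $\deg D\mid d$, we also have $p\mid m$. Apply part 1. ∎

### Examples

All central subgroups below are embedded diagonally, and the characteristic is arbitrary.

**An exceptional factor.** Let $G=(\mathrm{SL}_n\times E_7^{\rm sc})/\mu_2$ be split, with $n$ even. The table gives $d=\min(n_2,8)$. For $n=16$, every torsor reduces to the parabolic of cotype $\{\alpha_8\}$ in the first factor. Yet neither $\mathrm{SL}_{16}/\mu_2$ nor $E_7^{\rm ad}$ is strongly isotropic.

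**A non-split radical.** Let $l/k$ be a separable extension of degree $m\mid n$, and let $G=(\mathrm{SL}_n\times R^{(1)}_{l/k}\mathbb G_m)/\mu_m$. Here $X\otimes\mathbb Q$ has no nonzero $W\rtimes\Gamma$-invariants, so every orbit in $\omega+X$ sums to zero. Since $\omega$ has order $m$ modulo $X$, every orbit length is divisible by $m$. The $m$ standard characters of the norm-one torus form one orbit, so $d=m$. Thus $G$ is strongly isotropic exactly when $m<n$, although its derived group is always $\mathrm{SL}_n$.

**Dependence on Brauer classes.** Let $Q$ be a quaternion algebra and $G=(\mathrm{SL}_4\times\mathrm{SL}_1(Q))/\mu_2$. The component $A_1$ has $d=2$, since (N) fails. For the component $A_3$, weights with even $A_1$-coordinate contribute multiples of $4$ to (1). The other weights contribute multiples of $2\operatorname{ind}Q$, and the weight $(0,1)$ attains this value. So $d=2\operatorname{ind}Q$, and $G$ is strongly isotropic exactly when $Q$ is split. The root datum with its Galois action therefore does not suffice to decide strong isotropy.
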